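\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{maindef}{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title[$p$-groups containing pearls]{A short proof of the order bound for $p$-groups containing pearls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pearl of a saturated fusion system is an essential subgroup which is elementary abelian of order $p^2$ or non-abelian of order $p^3$. For odd $p$, Grazian proved that a $p$-group containing a pearl has maximal nilpotency class and that its order and sectional rank follow one of three patterns. We give a short proof of the whole theorem, in which the three patterns are read off from two congruences modulo $p-1$.
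\end{abstract}

\maketitle

\section*{Introduction}

The way in which a finite group conjugates the subgroups of one of its Sylow $p$-subgroups is recorded by a category, its \emph{fusion system}. Saturated fusion systems are the abstract version of these categories, and those that come from no finite group are called \emph{exotic}. By the Alperin--Goldschmidt theorem, a saturated fusion system $\F$ on a finite $p$-group $S$ is generated by the $\F$-automorphisms of $S$ and of its \emph{$\F$-essential} subgroups. These are the subgroups $E$ with the following three properties:
\begin{itemize}
\item every $\F$-conjugate of $E$ contains its centralizer in $S$ ($E$ is \emph{$\F$-centric});
\item no $\F$-conjugate of $E$ has a larger normalizer in $S$ ($E$ is \emph{fully normalized});
\item the group $\Out_\F(E)$ has a strongly $p$-embedded subgroup.
\end{itemize}
The smallest essential subgroups were singled out by Grazian \cite{Gr}.

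\begin{maindef}
An $\F$-essential subgroup is a \emph{pearl} if it is elementary abelian of order $p^2$ (an \emph{abelian} pearl) or non-abelian of order $p^3$ (an \emph{extraspecial} pearl).
\end{maindef}

Many exotic systems owe their existence to pearls. Examples occur on the group $7^{1+2}_+$ \cite{RV}, on groups with an abelian maximal subgroup \cite{Ol}, and on a Sylow $7$-subgroup of $\mathrm{G}_2(7)$ \cite{PS}. Pearls are also central to the description by Grazian and Parker \cite{GP} of the saturated fusion systems on $p$-groups of maximal nilpotency class.

The \emph{rank} of a $p$-group is its least number of generators, and its \emph{sectional rank} is the largest rank of a subgroup. We write $\Z_i(S)$ and, for $i\geq 2$, $\gamma_i(S)$ for the terms of the upper and lower central series. When $S$ has maximal nilpotency class and $|S|\geq p^4$, we put $\gamma_1(S)=\C_S(\gamma_2(S)/\gamma_4(S))$. Our aim is a short proof of the main result of \cite{Gr}.

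\begin{mainthm}[Grazian]\label{main}
Let $p$ be an odd prime and let $\F$ be a saturated fusion system with a pearl on a $p$-group $S$ of order $p^n$ and sectional rank $k$. Then the nilpotency class of $S$ is maximal, $k\leq p$, and we are in precisely one of the following cases.
\begin{enumerate}
\item $n=k+1$ and some maximal subgroup $M$ of $S$ is elementary abelian. If $n\geq 4$, then $M=\gamma_1(S)$.
\item $p=k+1$, $n\geq p+1$ and $\gamma_1(S)=\C_S(\Z_2(S))$.
\item $k\geq 3$, $k+3\leq p\leq 2k+1$ and $k+2\leq n\leq p-1$. The exponent of $S$ is $p$ and $\gamma_1(S)$ is non-abelian. If $\F$ has an extraspecial pearl, then $p\neq 2k+1$.
\end{enumerate}
\end{mainthm}

The only earlier proof that we know is the one in \cite{Gr}, from which \cite{GP} takes most of its results on pearls. We keep Grazian's central idea, which is to extend a diagonal automorphism of a pearl to $S$ and to compare its eigenvalues on powers and commutators \cite[Theorem 3.6 and Lemmas 3.12, 3.13, 4.1, 4.2]{Gr}. The action of $p'$-automorphisms on the lower central factors was already known to Juh\'asz \cite{Ju}. The argument is shortened in three places.

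First, in \cite{Gr} the automorphism is extended one step at a time along the normalizer tower of the pearl. This uses H\'ethelyi's theory of soft subgroups \cite{He} and the determination of the essential subgroups of maximal class. We observe instead that an essential subgroup properly containing a pearl would move it into $\Phi(S)$, where no pearl can lie. One application of the Alperin--Goldschmidt theorem then gives the extension.

Second, centralizers of order $p^2$ replace the study of the subgroups of $S$ not contained in $\gamma_1(S)$, and the upper bound on $k$ becomes a direct count in place of an argument by minimal counterexample.

Third, we choose generators which the automorphism sends to powers of themselves. All the eigenvalue computations then reduce to the two congruences of Theorem \ref{congruences}, for both kinds of pearl at once. In particular we do not need the characterization of the case where $\gamma_1(S)$ is extraspecial \cite[Theorem 3.14]{Gr}.

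No result of \cite{Gr} is assumed. The textbook results that we quote are stated as Theorems \ref{fusion}, \ref{blackburn} and \ref{hall}. Blackburn's Theorem \ref{blackburn}, on which \cite{Gr} also relies, is needed only when $n\geq p$.

\medskip
\emph{Organization of the paper.} Section 1 deals with essential subgroups of rank $2$, and Section 2 with groups of maximal nilpotency class. In Section 3 we extend the automorphism of a pearl and obtain the congruences. Theorem \ref{main} is deduced from them in Section 4.

\section{Preliminaries on essential subgroups}

Throughout, $p$ is an odd prime, groups are finite, and maps act on the right. We write $P'$ and $\Phi(P)$ for the derived and Frattini subgroups of a $p$-group $P$. In this section $\F$ is a saturated fusion system on a $p$-group $S$.

\begin{theorem}[{\cite[Proposition I.2.5 and Theorem I.3.5]{AKO}}]\label{fusion}\leavevmode
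\begin{enumerate}
\item Let $Q\leq S$ be fully normalized. Then $\Aut_S(Q)$ is a Sylow $p$-subgroup of $\Aut_\F(Q)$, and each element of $\Aut_\F(Q)$ that normalizes $\Aut_S(Q)$ extends to a morphism in $\Hom_\F(\N_S(Q),S)$.
\item Each morphism of $\F$ is a composite of restrictions of $\F$-automorphisms of $S$ and of $\F$-essential subgroups.
\end{enumerate}
\end{theorem}

The following well-known lemma applies in particular to pearls (compare \cite[Theorem 1.10]{Gr}).

\begin{lemma}\label{rank2}
Let $Q$ be an $\F$-essential subgroup of rank $2$ and put $V=Q/\Phi(Q)$.
\begin{enumerate}
\item $\Out_\F(Q)$ acts faithfully on $V$, as a group containing $\SL(V)$.
\item $|\N_S(Q):Q|=p$, and every $g\in S$ with $[Q,g]\leq\Phi(Q)$ lies in $Q$.
\item Every $\F$-conjugate of $Q$ is $\F$-essential.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Out_\F(Q)$ has a strongly $p$-embedded subgroup, its order is divisible by $p$ and it has no non-trivial normal $p$-subgroup. The kernel of its action on $V$ is a $p$-group by Burnside's theorem, so it is trivial. Thus $\Out_\F(Q)$ contains two distinct Sylow $p$-subgroups of $\GL(V)\cong\GL_2(p)$, and any two of these generate $\SL(V)$. This proves (1).

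As $Q$ is $\F$-centric, $\N_S(Q)/Q\cong\Out_S(Q)$. By (1) and Theorem \ref{fusion}(1), this group has order $p$ and acts faithfully on $V$, which gives (2).

An $\F$-conjugate of $Q$ is proper in $S$, so its normalizer has order at least $p|Q|=|\N_S(Q)|$. Hence it is fully normalized. The other two conditions for being essential are preserved by $\F$-conjugation.
\end{proof}

\section{On groups of maximal nilpotency class}

We begin with Suzuki's criterion for maximal class (see \cite[Satz III.14.23]{Hu}), together with the count behind it.

\begin{lemma}\label{suzuki}
Let $P$ be a $p$-group and let $x\in P$.
\begin{enumerate}
\item If $K\unlhd P$, then $|\C_{P/K}(xK)|\leq|\C_P(x)|$. In particular, $|P:P'|\leq|\C_P(x)|$.
\item If $|\C_P(x)|=p^2<|P|$, then $P$ has maximal nilpotency class, $\Phi(P)=P'$ has index $p^2$, and $x\notin\Phi(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conjugacy class of $x$ maps onto that of $xK$ with fibres of size at most $|K|$. This gives (1).

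For (2), let $|P|=p^n$. By (1), the image of $x$ in a quotient of order at least $p^3$ is not central. The center of such a quotient is therefore properly contained in the centralizer of this image, and so has order $p$. Hence $|\Z_i(P)|=p^i$ for $i\leq n-2$, the class of $P$ is $n-1$, and $x\notin\Z_{n-2}(P)$. Finally $|P:P'|\leq p^2$ and $P$ is not cyclic, so $P'=\Phi(P)=\Z_{n-2}(P)$.
\end{proof}

For the rest of this section $S$ has maximal nilpotency class and order $p^n\geq p^4$. Thus $\gamma_{n-i}(S)=\Z_i(S)$ has order $p^i$ for $0\leq i\leq n-2$.

\begin{notation}\label{levels}
For $2\leq i\leq n-2$, put $C_i=\C_S(\Z_i(S)/\Z_{i-2}(S))$. This is a maximal subgroup of $S$, since $S$ acts non-trivially on a section of order $p^2$. Note that $C_2=\C_S(\Z_2(S))$ and $C_{n-2}=\gamma_1(S)$.

For $0\leq i\leq n-1$, put $A_i=\gamma_{n-i}(S)$. Then
\[1=A_0<A_1<\dots<A_{n-2}=\Phi(S)<A_{n-1}=\gamma_1(S)\]
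are characteristic subgroups, $|A_i|=p^i$, and $[A_i,S]\leq A_{i-1}$ for $i\geq1$. We say that the elements of $A_i\setminus A_{i-1}$ have \emph{level} $i$.
\end{notation}

As usual, $\mho_1(P)$ is the subgroup generated by the $p$-th powers in $P$.

\begin{theorem}[Blackburn \cite{Bl}]\label{blackburn}\leavevmode
\begin{enumerate}
\item If $C_i\neq\gamma_1(S)$ for some $i$, then $n$ is even and $6\leq n\leq p+1$.
\item If $n\geq p+2$, then $\gamma_1(S)$ is a regular $p$-group and $\mho_1(\gamma_1(S))=\gamma_p(S)$.
\end{enumerate}
\end{theorem}

See \cite[Hauptsatz III.14.6]{Hu} for (1), and \cite[Section 3.3]{LM}, in particular Corollary 3.3.6, for (2).

\begin{theorem}[{P.~Hall; see \cite[III.10]{Hu}}]\label{hall}
Every $p$-group of class less than $p$ is regular, and so is every subgroup of a regular $p$-group. In a regular $p$-group $P$, the solutions of $g^p=1$ form a subgroup $\Omega_1(P)$ of order $|P:\mho_1(P)|$.
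\end{theorem}

The next bound is \cite[Lemma 2.16]{Gr}, with a different proof.

\begin{lemma}\label{upper}
If $n\geq p+2$, then every subgroup $H$ of $S$ has rank at most $p-1$.
\end{lemma}

\begin{proof}
If $H\leq\gamma_1(S)$, then Theorems \ref{blackburn}(2) and \ref{hall} give
\[|H:\Phi(H)|\leq|H:\mho_1(H)|=|\Omega_1(H)|\leq|\Omega_1(\gamma_1(S))|=p^{p-1}.\]
Otherwise take $y\in H\setminus\gamma_1(S)$, and suppose that $y$ commutes with an element $g$ of level $i\geq 2$. If $i\leq n-2$, then $y\in C_i$, whereas $C_i=\gamma_1(S)$ by Theorem \ref{blackburn}(1). If $i=n-1$, then $S=\langle y,g\rangle$ is abelian. Both are impossible, so $\C_{\gamma_1(S)}(y)=A_1$ and $|\C_S(y)|\leq p^2$. By Lemma \ref{suzuki}(1), $H$ has rank at most $2\leq p-1$.
\end{proof}

\section{Pearls and their automorphisms}

In this section and the next, $\F$ is a saturated fusion system on a group $S$ of order $p^n$, and $E$ is a pearl. We write $|E|=p^{2+\epsilon}$, so that $\epsilon=0$ if $E$ is abelian and $\epsilon=1$ if $E$ is extraspecial. Put $V=E/\Phi(E)$ and fix a normal subgroup $R$ of $S$ of order $p^{1+\epsilon}$.

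\begin{lemma}\label{pearl}
The pearl $E$ has exponent $p$, we have $[R,S]\leq\Phi(E)<R<E$, and $|\C_S(x)|=p^2$ for all $x\in E\setminus R$. Consequently $S$ has maximal nilpotency class, $|S:\Phi(S)|=p^2$ and $E\nleq\Phi(S)$.
\end{lemma}

\begin{proof}
Since $p$ is odd, taking $p$-th powers induces a homomorphism $V\to\Phi(E)$. Its kernel is non-trivial and $\Aut_\F(E)$-invariant, so it is $V$ by Lemma \ref{rank2}(1). Hence $E$ has exponent $p$.

If $\epsilon=0$, then $\Phi(E)=1$. If $\epsilon=1$, then $\Z(S)\leq\Z(E)=\Phi(E)$, because $E$ is $\F$-centric, and so $\Phi(E)=\Z(S)\leq R$. In both cases $R/\Phi(E)$ is a normal subgroup of order $p$ of $S/\Phi(E)$. Thus $[R,S]\leq\Phi(E)$, and $R<E$ by Lemma \ref{rank2}(2).

Let $x\in E\setminus R$. Then $E=\langle x\rangle R$, so $[E,\C_S(x)]\leq\Phi(E)$. By Lemma \ref{rank2}(2) again, $\C_S(x)=\C_E(x)$, which has order $p^2$. Since $E<S$, the last assertions follow from Lemma \ref{suzuki}(2).
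\end{proof}

\begin{lemma}\label{maximal}
No $\F$-essential subgroup properly contains a pearl.
\end{lemma}

\begin{proof}
Suppose that $E<Q$ with $Q$ essential. By Lemmas \ref{pearl} and \ref{suzuki}(1), the non-cyclic group $Q$ has rank $2$. So $\Aut_\F(Q)$ is transitive on the maximal subgroups of $Q$, by Lemma \ref{rank2}(1). One of these contains $E$. One of them lies in $\Phi(S)$, because $Q\Phi(S)<S$ and $|S:\Phi(S)|=p^2$ give $|Q:Q\cap\Phi(S)|\leq p$. Hence some $\F$-conjugate of $E$ lies in $\Phi(S)$. This conjugate is a pearl by Lemma \ref{rank2}(3), and Lemma \ref{pearl} applied to it gives a contradiction.
\end{proof}

We shall choose our generators by means of a standard consequence of Maschke's theorem.

\begin{lemma}\label{cyclic}
Let $\varphi$ be an automorphism of $S$ of order prime to $p$, and let $K<H$ be $\varphi$-invariant subgroups with $|H:K|=p$. Then some element of $H\setminus K$ generates a $\varphi$-invariant subgroup.
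\end{lemma}

\begin{proof}
Take a $\varphi$-invariant subgroup $U\leq H$ that is minimal subject to $U\nleq K$. By Maschke's theorem, the hyperplane $(U\cap K)/\Phi(U)$ of $U/\Phi(U)$ has a $\varphi$-invariant complement $W/\Phi(U)$. Minimality gives $W=U$, so $|U:\Phi(U)|=p$ and $U$ is cyclic.
\end{proof}

The next theorem contains everything that we still need from the fusion system. We use Notation \ref{levels}.

\begin{theorem}\label{congruences}
Suppose that $n\geq 4$. There are an element $x\in S\setminus\gamma_1(S)$ of order $p$ and elements $u_1,\dots,u_{n-1}$, with $u_i$ of level $i$, such that:
\begin{enumerate}
\item if $g$ has level $i\geq 2$, then $[g,x]$ has level $i-1$;
\item if $u_i^p$ is non-trivial and has level $l$, then $l\equiv i\pmod{p-1}$;
\item if $[u_i,u_j]$ is non-trivial and has level $l$, then $l\equiv i+j-\epsilon\pmod{p-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
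Let $\lambda$ generate $\GF(p)^*$. Choose a basis of $V$ whose second vector spans $R/\Phi(E)$. By Lemma \ref{rank2}(1), some $\alpha\in\Aut_\F(E)$ acts on $V$ as $\mathrm{diag}(\lambda^{-1},\lambda)$. The group $\Out_S(E)$ has order $p$ and fixes $R/\Phi(E)$, so it is the unique Sylow $p$-subgroup of $\GL(V)$ fixing this line. Hence $\alpha$ normalizes $\Aut_S(E)$, and extends to a morphism on $\N_S(E)$ by Theorem \ref{fusion}(1).

Decompose this morphism as in Theorem \ref{fusion}(2). Each subgroup whose automorphism occurs contains an $\F$-conjugate of $\N_S(E)$, and so properly contains a pearl. By Lemma \ref{maximal} it is $S$. Thus $\alpha$ extends to some $\varphi\in\Aut(S)$. Replacing $\varphi$ by $\varphi^{p^a}$ for large $a$, we may assume that its order is prime to $p$. This does not change its action on $V$, since $\lambda^p=\lambda$.

By Lemma \ref{cyclic} we can choose $x\in E\setminus R$ and $u_i\in A_i\setminus A_{i-1}$, each generating a $\varphi$-invariant subgroup. By Lemmas \ref{pearl} and \ref{suzuki}(1), $x$ has order $p$ and its centralizer in every quotient of $S$ has order at most $p^2$. The group $\gamma_1(S)/\gamma_4(S)$ has order $p^3$ and is abelian, since its maximal subgroup $\gamma_2(S)/\gamma_4(S)$ is central in it. Hence $x\notin\gamma_1(S)$. If $g$ has level $i\geq2$ and $[g,x]\in A_{i-2}$, then $x$ centralizes the group $\langle x\rangle A_i/A_{i-2}$ of order $p^3$, which is impossible. This proves (1).

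Say that $u\in S$ has \emph{weight} $w\in\mathbb{Z}/(p-1)\mathbb{Z}$ if $u\varphi=u^a$ for an integer $a\equiv\lambda^w\pmod p$. Then $x$ has weight $-1$. Let $w_i$ be the weight of $u_i$, so that $\varphi$ acts on $A_i/A_{i-1}$ as $\lambda^{w_i}$. We have $w_1=1-\epsilon$. Indeed, if $\epsilon=0$ then $A_1=R$, while if $\epsilon=1$ then $A_1=E'$, on which $\varphi$ acts by its determinant on $V$.

Suppose that $u\varphi=u^a$ and $v\varphi=v^b$, and that $[u,v]$ has level $l$. As $[u,v]$ is central modulo $A_{l-1}$,
\[[u,v]\varphi=[u^a,v^b]\equiv[u,v]^{ab}\pmod{A_{l-1}}.\]
So $w_l$ is the sum of the weights of $u$ and $v$. For the pair $u_i,x$ this says, by (1), that $w_{i-1}=w_i-1$. Therefore
\[w_i=i-\epsilon\qquad(1\leq i\leq n-1).\]
For the pair $u_i,u_j$ it now says that $l-\epsilon\equiv i+j-2\epsilon$, which is (3). Finally, $u_i^p$ has the same weight as $u_i$. So if it has level $l$ then $w_l=w_i$, which is (2).
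\end{proof}

\section{Proof of Theorem \ref{main}}

In the two lemmas below $n\geq4$, and $x,u_1,\dots,u_{n-1}$ are as in Theorem \ref{congruences}. Note that $A_m=\langle u_1,\dots,u_m\rangle$. Also, a non-trivial power $u_i^p$ has level less than $i$, so Theorem \ref{congruences}(2) gives
\begin{equation}\label{orderp}
u_i^p=1\quad\text{for } i\leq\min\{p-1,n-1\}.
\end{equation}

\begin{lemma}\label{nonabelian}
If $m\leq n-1$ and $A_m$ is non-abelian, then $p\leq 2m-1-\epsilon$.
\end{lemma}

\begin{proof}
There are $i<j\leq m$ with $[u_i,u_j]\neq1$, and the level $l$ of this commutator satisfies $1\leq l<i$. By Theorem \ref{congruences}(3), $p-1$ divides the positive integer $i+j-\epsilon-l$, which is at most $2m-2-\epsilon$.
\end{proof}

\begin{lemma}\label{large}
If $n\geq p$, then $C_i=\gamma_1(S)$ for $2\leq i\leq n-2$, and $A_{p-1}$ is elementary abelian.
\end{lemma}

\begin{proof}
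Suppose that $C_i\neq\gamma_1(S)$. Theorem \ref{blackburn}(1) forces $n=p+1$ and $p\geq5$. Since $\gamma_1(S)=\langle u_p\rangle\Phi(S)$, we have $u_p\notin C_i$, so $[u_p,u_i]$ has level $i-1$. By Theorem \ref{congruences}(3), $i-1\equiv p+i-\epsilon\pmod{p-1}$. Thus $p-1$ divides $2-\epsilon$, a contradiction. This proves the first claim.

Put $u=u_{p-1}$, and suppose that $[u,u_i]\neq1$ for some $i\leq p-2$. Then $i\geq2$ and $u\in\gamma_1(S)=C_i$, so the level $l$ of $[u,u_i]$ is at most $i-2$. Hence $0<i-\epsilon-l<p-1$, contrary to Theorem \ref{congruences}(3). Therefore $u\in\Z(A_{p-1})$. This center is normal in $S$, so it contains $u,[u,x],[u,x,x],\dots$. By Theorem \ref{congruences}(1) these include elements of every level from $p-1$ down to $1$, and so they generate $A_{p-1}$. Thus $A_{p-1}$ is abelian, and it is elementary by (\ref{orderp}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
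Choose the pearl $E$ to be extraspecial if possible. By Lemma \ref{pearl}, $S$ has maximal nilpotency class and rank $2$, and $n\geq3$. In particular $2\leq k\leq n-1$. We get $k\leq p$ from this if $n\leq p+1$, and from Lemma \ref{upper} otherwise. The three cases exclude one another, since $n\geq k+2$ in (2) and (3), and these two impose incompatible conditions on $p$.

If $n=3$, then $k=2$ and (1) holds with $M=E$. So let $n\geq4$.

\smallskip
\emph{Suppose that $n=k+1$.} A subgroup $M$ of rank $n-1\geq3$ is proper, so it is maximal and elementary abelian. It contains and centralizes $\gamma_2(S)$, whence $M=\gamma_1(S)$. This is case (1).

\smallskip
\emph{Suppose that $n\geq k+2$ and $n\geq p$.} By Lemma \ref{large}, $\gamma_1(S)=\C_S(\Z_2(S))$ and $k\geq p-1$. So $n\geq p+1$. We also have $k\leq p-1$: this follows from $k\leq n-2$ if $n=p+1$, and from Lemma \ref{upper} if $n\geq p+2$. This is case (2).

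\smallskip
\emph{Suppose that $k+2\leq n\leq p-1$.} Then $p\geq k+3$. The group $S=\langle x,u_{n-1}\rangle$ has class less than $p$, and its two generators have order $p$ by (\ref{orderp}). So $S$ has exponent $p$, by Theorem \ref{hall}. The subgroup $A_{k+1}$ of $\gamma_1(S)$ has order $p^{k+1}$ and rank at most $k$, so it is non-abelian. Hence $\gamma_1(S)$ is non-abelian, and Lemma \ref{nonabelian} gives
\[p\leq 2k+1-\epsilon.\]
By the choice of $E$, this excludes $p=2k+1$ when there is an extraspecial pearl. Finally, $k=2$ would give $p=5$ and $n=4$, and then $\gamma_1(S)=\gamma_1(S)/\gamma_4(S)$ would be abelian. Thus $k\geq3$, and we are in case (3).
\end{proof}

\end{document}
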